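\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\gm}{\mathfrak{g}}
\newcommand{\hm}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Transversality on generic domains]{Transversality in the global dynamics of strongly damped wave and heat equations on generic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equations $u_{tt}=\Delta u+c\Delta u_t+\lambda u+f(u)$ and $u_t=\Delta u+\lambda u+f(u)$ with the Dirichlet condition on a bounded domain $\Omega\subset\R^n$, $n\ge2$. We prove that, for every real analytic $f$, both have the Morse--Smale property on a generic domain: all equilibria are hyperbolic and all connecting orbits are transversal. The nonlinearity is not perturbed, and it suffices to move an arbitrarily small piece of the boundary. The result also holds at resonance, $\lambda=\lambda_k(\Omega)$, unless $f(0)=f'(0)=0$, in which case it fails on every domain.
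\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the phase portraits of the \emph{strongly damped wave equation}
\begin{equation}\label{wave}
u_{tt}=\Delta u+c\Delta u_t+\lambda u+f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
and of the \emph{heat equation}
\begin{equation}\label{heat}
u_t=\Delta u+\lambda u+f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Here $c>0$, $\lambda\in\R$, $f:\R\to\R$, and $\Omega\subset\R^n$, $n\ge2$, is a bounded connected open set with smooth boundary.

Let $K_\infty$ be the union of the bounded full orbits. Kokocki \cite{Ko} computed the Conley index of $K_\infty$ for \eqref{wave} at resonance, that is, for an eigenvalue $\lambda$ and a bounded $f$, under Landesman--Lazer or strong resonance conditions. He deduced the existence of an orbit joining zero to some invariant set. See \cite{Ry} for the general theory and \cite{CK} for a recent development. The index does not describe how the orbits in $K_\infty$ fit together, or whether a given connection survives a perturbation. For gradient systems these questions are governed by the \emph{Morse--Smale property}: all equilibria are hyperbolic, and their stable and unstable manifolds meet transversally. This property forces the Morse index to drop along every connection, and it is the hypothesis of the structural stability theorem for attractors \cite{HMO}.

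For the heat equation on an interval, transversality is automatic by the theorems of Henry \cite{He2} and Angenent \cite{An}. In higher dimensions, Brunovsk\'y and Pol\'a\v cik \cite{BP} proved the Morse--Smale property for a generic nonlinearity $f(x,u)$. Their method was extended to damped wave equations in \cite{BR}, \cite{Jo}, and to connecting orbits of nongradient parabolic equations in \cite{BJR}. For $n\ge2$ all these proofs need perturbations that depend on $x$, and so they say nothing about \eqref{wave} or \eqref{heat}. The restriction is essential: Pol\'a\v cik \cite{Po1}, \cite{Po2} found nontransversal connections on a ball, including ones that persist under all small changes of $f(u)$.

The natural remaining parameter is the domain. Generic domains have simple eigenvalues \cite{Uh} and, for a fixed equation, hyperbolic equilibria \cite{ST}, \cite{He3}. To our knowledge it has remained open whether they have transversal connecting orbits, even for \eqref{heat} with $f(u)=-u^3$, and even if $f(u)$ may be perturbed together with $\Omega$.

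Our main result, Theorem \ref{main}, answers this question. \emph{For every real analytic $f$, both equations have the Morse--Smale property on a generic domain.} The perturbations are small in $C^\infty$ and may be confined to any open piece of the boundary. The number $\lambda$ may be fixed, or it may be kept equal to the eigenvalue $\lambda_k(\Omega)$, so that the resonance is preserved; in the second case we need the necessary condition $(f(0),f'(0))\ne(0,0)$. It follows that on a generic domain the Morse--Smale property also holds for a generic smooth $f(u)$. We do not settle the case of a prescribed nonanalytic $f$, nor that of the weakly damped wave equation.

Let us explain the difficulty and the method. If a connecting orbit $u$ is not transversal, then the adjoint of the linearized equation has a decaying solution $\psi\neq0$. The Sard--Smale theorem applies provided that the function
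\[
M_0(x)=\int_\R\partial_\nu u(t,x)\,\partial_\nu\psi(t,x)\,dt,\qquad x\in\partial\Omega,
\]
is not identically zero. Because of the integration in time, this does not follow from unique continuation, and we do not prove it. Instead we consider the whole sequence
\[
M_j(x)=\int_\R (T^j\partial_\nu u)(t,x)\,\partial_\nu\psi(t,x)\,dt,\qquad j\ge0,
\]
where $T$ acts in time only; for the heat equation, $T=\partial_t-\lambda-f'(0)$. (At resonance there is one more term.) Analyticity in time shows that some $M_j$ is nonzero. On the other hand, we prove that the event $M_j\equiv0$, $M_{j+1}\not\equiv0$ has infinite codimension. Indeed, the derivative of $M_j$ with respect to the domain is essentially a double commutator of the Dirichlet-to-Neumann map, plus a term of the same order containing $M_{j+1}$. For $n\ge3$ their symbols may cancel, but then a certain tensor vanishes, and the derivative of that tensor has a nonzero symbol. The idea of differentiating a degeneracy condition and testing it with rapidly oscillating perturbations is due to Henry \cite{He3}, who developed it for elliptic problems; see also \cite{Pe}. The sequence $M_j$ and the passage from $M_j$ to $M_{j+1}$ are the new ingredients.

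Section 2 collects properties of the equation linearized along a connecting orbit. Section 3 deals with perturbations of the domain. In Section 4 we state and prove the main theorem. Section 5 contains applications to the set $K_\infty$ at resonance and to smooth nonlinearities.

\medskip
\noindent\textbf{Notation and terminology.}
We write $g(u):=\lambda u+f(u)$. The Dirichlet eigenvalues of $-\Delta$, repeated according to multiplicity, are $\lambda_k(\Omega)$, and $\nu$ is the outer normal. Let $X=L^p(\Omega)$, $2\le p<\infty$, and let $X^\alpha\subset C(\overline\Omega)$, $n/2p<\alpha<1$, be a fractional power space of the Dirichlet Laplacian. Equations \eqref{wave} and \eqref{heat} are semilinear equations with a sectorial linear part in $\E=X^\alpha\times X$ and in $\E=X^\alpha$, respectively (see \cite{Ko}, \cite{He1}). In both cases an equilibrium $e$ is hyperbolic if and only if $\Delta+g'(e)$, with the Dirichlet condition, is injective. Then $\dim W^u(e)$ is the \emph{Morse index} $i(e)$, the number of positive eigenvalues of this operator. A \emph{connecting orbit} is a nonconstant full orbit that converges to equilibria $e_\pm$ as $t\to\pm\infty$. It is \emph{transversal} if $W^u(e_-)$ and $W^s_{\rm loc}(e_+)$ meet transversally along it.

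\section{The linearized equation}

From now on $f$ is real analytic, unless we say otherwise. To treat both equations at once, put
\begin{align*}
&Q:=(1+c\partial_t)^{-1},&&P:=\partial_t^2Q=c^{-1}\partial_t-c^{-2}(I-Q),&&\kappa:=1/c&&\text{for \eqref{wave}},\\
&Q:=I,&&P:=\partial_t,&&\kappa:=1&&\text{for \eqref{heat}}.
\end{align*}
In the first line $Q$ is the convolution with $c^{-1}e^{-t/c}\mathbf 1_{t>0}$. In both cases $Q$ and $P-\kappa\partial_t$ are bounded on $L^2(\R)$, and bounded full orbits satisfy
\begin{equation}\label{unified}
\Delta u-Pu+Qg(u)=0\quad\text{on }\R\times\Omega .
\end{equation}
With $V:=g'(u)$, the linearization of \eqref{unified} and its formal adjoint are
\[
Lw:=\Delta w-Pw+Q(Vw),\qquad L^*\psi:=\Delta\psi-P^*\psi+VQ^*\psi .
\]
On $\partial\Omega$ we have $V=g'(0)$, so there $P-QV$ reduces to
\[
T:=P-g'(0)Q .
\]

Fix smooth functions $\zeta_\pm$ on $\R$ with $\zeta_-+\zeta_+=1$ and $\zeta_\pm(t)=1$ for $\pm t\ge1$. Define the Hilbert spaces
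\[
Y^j:=\{y\mid(1+t^2)^{1/2}y\in H^j(\R)\},\qquad \widetilde Y^j:=Y^j\oplus\R\zeta_-\oplus\R\zeta_+ .
\]
The weight makes the pairing $\la y_1,y_2\ra=\int_\R y_1y_2\,dt$ continuous on $\widetilde Y^0\times Y^0$. For even $s\ge0$ let
\[
\HH^s:=H^s(\Omega;Y^0)\cap L^2(\Omega;Y^{s/2}),
\]
and let $\HH^{s+2}_D$ consist of the elements of $\HH^{s+2}$ that vanish on $\partial\Omega$. For large $s$ the space $\HH^s$ is a Banach algebra. The operators $\Delta\mp\kappa\partial_t:\HH_D^{s+2}\to\HH^s$ are isomorphisms, and $L$ and $L^*$ differ from them by operators of order zero. Hence $L$ and $L^*$ have the usual parabolic regularity.

The next proposition is standard; we indicate the proof in our setting.

\begin{proposition}\label{fred}
Let $u$ be a connecting orbit between hyperbolic equilibria $e_\pm$.
\begin{enumerate}
\item[(i)] The function $u$ is smooth on $\R\times\overline\Omega$, and $u-e_\pm$ decays exponentially with all its derivatives as $t\to\pm\infty$.
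\item[(ii)] The operators $L,L^*:\HH^{s+2}_D\to\HH^s$ are Fredholm. The range of $L$ is the annihilator of $\ker L^*$. The elements of $\ker L^*$ are smooth and decay exponentially with all their derivatives.
\item[(iii)] If $\ker L^*=\{0\}$, then $u$ is transversal.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For \eqref{wave}, the function $v=u+cu_t$ solves $v_t=c\Delta v+(v-u)/c+cg(u)$, and $u=Qv$. Thus, for both equations, parabolic bootstrapping bounds all derivatives of $u$. By hyperbolicity the convergence to $e_\pm$ in $\E$ is exponential, and interpolation gives the claim.

(ii) Let $L_\pm$ be the operator $L$ with $V$ replaced by $V_\pm=g'(e_\pm)$. After the Fourier transform in $t$, the equation $L_\pm w=0$ becomes
\[
\big((1+ic\omega)\Delta+\omega^2+V_\pm\big)\widehat w=0\qquad\text{or}\qquad(\Delta-i\omega+V_\pm)\widehat w=0 .
\]
It has only the zero solution: for $\omega=0$ by hyperbolicity, and for real $\omega\ne0$ by taking the imaginary part of the scalar product with $\widehat w$. Moreover, the Fourier multiplier of $L_\pm$ is a uniformly bounded perturbation of $\Delta-i\kappa\omega$. It is therefore invertible in a thin strip around the real axis, with an inverse of norm $O((1+|\omega|)^{-1})$ on $L^2(\Omega)$. Hence $L_\pm$ and $L_\pm^*$ are invertible on our spaces, and also on their analogues with the weight $(1+t^2)^{-1/2}$ or $\cosh\delta t$, for small $\delta>0$.

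Multiplication by a smooth function that decays with its derivatives as $|t|\to\infty$ is compact from $\HH^{s+2}$ to $\HH^s$. For \eqref{wave} we also have $[Q,\zeta_\pm]=-cQ\zeta_\pm'Q$. It follows that $\sum_\pm\zeta_\pm L_\pm^{-1}$ and $\sum_\pm L_\pm^{-1}\zeta_\pm$ are a right and a left inverse of $L$ modulo compact operators. The same argument applies to $L^*$.

For $s=0$ the annihilator of the range of $L$ consists of the solutions of the Dirichlet problem $L^*\psi=0$ with $(1+t^2)^{-1/2}\psi\in L^2$. Cut off such a $\psi$ to a far half-line. The result solves an equation whose operator is a small perturbation of $L_\pm^*$ and whose right side decays exponentially. The Neumann series converges for both of the above weights, so $\psi$ decays exponentially. Regularity gives the remaining claims, including those for $s>0$.

(iii) Write the linearized equation as $\mathbf w_t=\mathbf A(t)\mathbf w$ in $\E$. It has exponential dichotomies near $\pm\infty$. If $u$ is not transversal, then its adjoint has a nonzero bounded solution $\ell:\R\to\E^*$ (see \cite[Section 7.6]{He1} and \cite{BP}). We have $\int\ell(t)\mathbf h(t)\,dt=0$ whenever $\mathbf h$ has compact support and $\mathbf w_t=\mathbf A(t)\mathbf w+\mathbf h$ has a solution tending to zero at $\pm\infty$. If $L$ is onto, such a solution exists for every $\mathbf h$ with components in $C_c^\infty(\R\times\Omega)$. This is clear for \eqref{heat}, and for \eqref{wave} the system reduces to $Lw=-Q(h_2+\partial_th_1-c\Delta h_1)$. Hence $\ell=0$, a contradiction.
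\end{proof}

Analyticity in time of bounded orbits is known in great generality; see \cite{HR}. We need the following form of it. This is the only place where the analyticity of $f$ is used.

\begin{lemma}\label{analytic}
Let $u$ be as in Proposition \ref{fred} and let $a:=\partial_\nu u$. There is $\delta>0$ such that $e^{\delta|\omega|}\,\widehat{a_t}(\omega,x)\in L^2(\R)$ for every $x\in\partial\Omega$.
\end{lemma}

\begin{proof}
Take $s$ large and put $w(\tau):=u(\cdot+\tau)-u\in\HH_D^{s+2}$. The operator $P-\Delta$ is invertible, by the argument used for $L_\pm$. From \eqref{unified} we obtain
\[
\frac{dw}{d\tau}=u_t+\partial_tw=u_t+\partial_t(P-\Delta)^{-1}Q\big(g(u+w)-g(u)\big),\qquad w(0)=0 .
\]
The operator $\partial_t(P-\Delta)^{-1}Q$ is bounded on $\HH^s$. Multiplication by $g^{(j)}(u)/j!$, $j\ge1$, has norm at most $C^j$ on the algebra $\HH^s$. So the right side is an analytic function of $w$ near $0\in\HH^s$, and the solution of this ordinary differential equation is analytic near $\tau=0$. Therefore $\|\partial_t^ju\|_{\HH^s}\le C^jj!$ for $j\ge1$. The same kind of bound holds for $\|\partial_t^ja(\cdot,x)\|_{L^2}$, and the Plancherel theorem finishes the proof.
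\end{proof}

\begin{lemma}\label{ucp}
Let $w\in\ker L$ or $w\in\ker L^*$. If $\partial_\nu w=0$ on $\R\times\Gamma$ for a nonempty open set $\Gamma\subset\partial\Omega$, then $w=0$.
\end{lemma}

\begin{proof}
Extend $w$ by zero across $\Gamma$ to a slightly larger domain. There
\begin{equation}\label{ineq}
\|(\Delta\mp\kappa\partial_t)w(\cdot,x)\|_{L^2(\R)}\le C\|w(\cdot,x)\|_{L^2(\R)} .
\end{equation}
We use Carleman's method with a weight independent of time. If $w\ne0$, some closed ball in the larger domain, with center $x_0$, meets the $x$-support of $w$ at exactly one point $x_1\neq x_0$. Put $r=|x-x_0|$ and $\phi=1/r$. Then $e^{\tau\phi}(\Delta\mp\kappa\partial_t)e^{-\tau\phi}=\mathcal S+\mathcal A$, where
\[
\mathcal S=\Delta+\tau^2r^{-4},\qquad\mathcal A=-2\tau\nabla\phi\cdot\nabla-\tau\Delta\phi\mp\kappa\partial_t
\]
are symmetric and antisymmetric, respectively. Let $v$ have its $x$-support in a small neighborhood of $x_1$. Since $\partial_t$ commutes with $\mathcal S$,
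\begin{align*}
2\iint\mathcal Sv\,\mathcal Av&=\iint4\tau\phi''(\nabla v,\nabla v)+4\tau^3\phi''(\nabla\phi,\nabla\phi)v^2-\tau(\Delta^2\phi)v^2\\
&\ge\iint-4\tau r^{-3}|\nabla v|^2+8\tau^3r^{-7}v^2-C\tau v^2 .
\end{align*}
Integration by parts gives $\iint r^{-3}|\nabla v|^2\le\tau^2\iint r^{-7}v^2+C\|v\|(\|\mathcal Sv\|+\|v\|)$. Hence $\tau^3\|v\|^2\le C\|(\mathcal S+\mathcal A)v\|^2$ for large $\tau$. Apply this to $v=e^{\tau\phi}\chi w$, where the cutoff $\chi(x)$ equals $1$ near $x_1$, and absorb the term coming from \eqref{ineq}. On the support of $w\nabla\chi$ we have $\phi\le\phi(x_1)-\varepsilon$ for some $\varepsilon>0$. Letting $\tau\to\infty$ we get $w=0$ near $x_1$, a contradiction.
\end{proof}

The same statement for time independent solutions of $\Delta w+Vw=0$, with $V$ bounded, is classical. We include it when we refer to Lemma \ref{ucp}.

\section{Perturbations of the domain}

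Fix a smooth bounded domain $\Omega_0$ and a nonempty open set $\Gamma_0\subset\partial\Omega_0$. Let $y+r\nu(y)$, where $y\in\partial\Omega_0$ and $|r|<\varepsilon$, parametrize a tubular neighborhood of the boundary. Choose $\chi_0\in C_c^\infty(-\varepsilon,\varepsilon)$ with $\chi_0(0)=1$, and put
\[
\Theta:=\{\theta\in C^\infty(\partial\Omega_0)\mid\theta=0\text{ outside }\Gamma_0,\ \|\theta\|_\infty\|\chi_0'\|_\infty<1\}.
\]
This is an open subset of a Fr\'echet space, so its residual subsets are dense. For $\theta\in\Theta$ the formula
\[
h_\theta(y+r\nu(y)):=y+\big(r+\chi_0(r)\theta(y)\big)\nu(y),
\]
extended by the identity, defines a diffeomorphism of $\R^n$. We set $\Omega_\theta:=h_\theta(\Omega_0)$. When $\theta$ is fixed we write $\Omega=\Omega_\theta$ and $\Gamma=h_\theta(\Gamma_0)$.

Whenever $\theta$ varies, functions and equations on $\Omega_\theta$ are pulled back to $\Omega_0$ by $h_\theta$. A map depending on $\theta$ is called \emph{smooth} if it extends locally to a $C^\infty$ map of $\theta\in C^\ell(\partial\Omega_0)$ for some $\ell$. The pulled back Laplacian, acting between fixed Sobolev spaces, is smooth in this sense. By the implicit function theorem, so are simple eigenvalues, their normalized eigenfunctions, and hyperbolic equilibria.

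We use the following version of the transversality theorems of Smale and Henry; compare \cite[Chapter 5]{He3}.

\begin{proposition}\label{sard}
Let $\mathcal X$ be a separable Banach space. Let $\FF$ and $\CC$ be smooth maps from an open subset of $\Theta\times\mathcal X$ into Banach spaces. Consider the points $(\theta,x)$ at which $\FF=0$, the operator $\partial_x\FF$ is Fredholm, and one of the following conditions holds:
\begin{enumerate}
\item[(a)] $D\FF$ is onto, but $\partial_x\FF$ is not;
\item[(b)] $\CC=0$, and the restriction of $D\CC$ to $\ker D\FF$ has infinite rank.
\end{enumerate}
The projection of the set of these points to $\Theta$ is meager.
\end{proposition}

\begin{proof}
We treat the two conditions separately. By the Lindel\"of property it suffices to work near one point. The Lyapunov--Schmidt reduction describes the nearby zeros of $\FF$ as the points $(\theta,x(\theta,z))$, $z\in\R^N$, that satisfy a finite system $\Phi(\theta,z)=0$. At these points $\partial_x\FF$ is onto if and only if $\partial_z\Phi$ is onto. In case (a), $D\Phi$ is onto at the given point.

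In case (b), the kernel of $D\FF$ is tangent to the manifold $\{(\theta,x(\theta,z))\}$, so the derivative of $\CC(\theta,x(\theta,z))$ has infinite rank. Composing with $N+1$ suitable continuous functionals, we get a map into $\R^{N+1}$ whose derivative is onto. In this case we call this map $\Phi$. Its derivative $\partial_z\Phi$ is never onto.

In both cases the points in question satisfy
\begin{equation}\label{bad}
\Phi(\theta,z)=0\quad\text{and}\quad\partial_z\Phi(\theta,z)\text{ is not onto}.
\end{equation}
Choose a finite dimensional space $\Theta_1$ of variations of $\theta$ such that $D\Phi$ restricted to $\Theta_1\times\R^N$ is onto. This remains true near a closed neighborhood $\mathcal U\times\mathcal B$ of the given point, where $\mathcal B$ is a compact ball. The set of $\theta\in\mathcal U$ for which \eqref{bad} holds with some $z\in\mathcal B$ is closed. By the parametric form of Sard's theorem, it meets every translate of $\Theta_1$ in a null set. Hence it is nowhere dense.
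\end{proof}

We now recall the formulas for derivatives with respect to the domain; see \cite[Chapter 2]{He3}. A variation of $\theta$ in $C_c^\infty(\Gamma_0)$ moves $\partial\Omega$ with a normal velocity $\sigma\in C_c^\infty(\Gamma)$, and this correspondence is a linear bijection. A prime on $u,\psi,\varphi,\lambda$ denotes the derivative along this variation, taken at a fixed point of $\R^n$. A dot denotes the derivative of a boundary quantity along the normal motion. If $v$ is a family of functions vanishing on the moving boundary, then
\begin{equation}\label{shape}
v'=-\sigma\partial_\nu v,\qquad(\partial_\nu v)^{\textstyle\cdot}=\partial_\nu v'+\sigma(\Delta v-\hm\,\partial_\nu v)\qquad\text{on }\partial\Omega,
\end{equation}
where $\hm=\operatorname{div}\nu$. The derivative $\dot\gm$ of the induced metric $\gm$ is $2\sigma$ times the second fundamental form.

\begin{remark}\label{lie}
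The motion defined by $h_\theta$ also has a tangential part. It adds a Lie derivative to the dotted derivative of every function or tensor on $\Gamma$. For a function or tensor that vanishes identically on $\Gamma$ this term is zero.
\end{remark}

We consider two regimes:
\begin{enumerate}
\item[$(N)$] $\lambda$ is a fixed real number;
\item[$(R)$] $\lambda=\lambda_k(\Omega_\theta)$ for a fixed $k\ge1$, and $(f(0),f'(0))\ne(0,0)$.
\end{enumerate}
In regime $(R)$ assume for now that $\lambda$ is simple, and let $\varphi$ be a normalized eigenfunction. In regime $(N)$ put $\varphi:=0$. With $\beta:=\partial_\nu\varphi$, Hadamard's formula gives in both regimes
\begin{equation}\label{had}
\lambda'=-\int_{\partial\Omega}\sigma\beta^2 .
\end{equation}

Let $E$ be the operator of harmonic extension from $\partial\Omega$ to $\Omega$, and let $\varrho$ be a smooth function comparable with the distance to $\partial\Omega$. We use the following facts from the calculus of boundary problems \cite{Bo}. The operators $\Lambda:=\partial_\nu E$ and $G:=E^*E$ are classical pseudodifferential operators on $\partial\Omega$ of orders $1$ and $-1$, with principal symbols $|\xi|$ and $1/(2|\xi|)$. The operator $E^*\varrho^2E$ has order $-3$. Consequently
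\begin{equation}\label{poisson}
\|E^*v\|_{H^{1/2}(\partial\Omega)}\le C\|v\|_{L^2(\Omega)},\qquad\|\varrho Eh\|_{L^2(\Omega)}\le C\|h\|_{H^{-3/2}(\partial\Omega)} .
\end{equation}
These estimates remain true for functions with values in a Hilbert space. We abbreviate $[\sigma]:=\|\sigma\|_{H^{-3/2}(\partial\Omega)}$.

Let $u$ be a connecting orbit between hyperbolic equilibria, let $\psi\in\ker L^*$, and put $a:=\partial_\nu u$, $b:=\partial_\nu\psi$. Differentiating \eqref{unified} and $L^*\psi=0$ with respect to the domain gives the system
\begin{equation}\label{lin}
\begin{aligned}
Lu'&=-\lambda'Qu,&\qquad u'|_{\partial\Omega}&=-\sigma a,\\
L^*\psi'&=-(f''(u)u'+\lambda')Q^*\psi,&\psi'|_{\partial\Omega}&=-\sigma b .
\end{aligned}
\end{equation}

\begin{proposition}\label{variation}
For all $\sigma$ in a subspace of finite codimension in $C_c^\infty(\Gamma)$, system \eqref{lin} has a solution, depending linearly on $\sigma$, such that $u'\in C^\infty(\overline\Omega;\widetilde Y^j)$ and $\psi'\in C^\infty(\overline\Omega;Y^j)$ for every $j$, and
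\begin{equation}\label{var}
\begin{aligned}
\dot a&=-\Lambda(\sigma a)-G(\sigma Ta)-\sigma(\hm a+f(0))+R_1,\\
\dot b&=-\Lambda(\sigma b)-G(\sigma T^*b)-\sigma\hm b+R_2,\\
\dot\beta&=-\Lambda(\sigma\beta)-G(-\sigma\lambda\beta)-\sigma\hm\beta+R_3 .
\end{aligned}
\end{equation}
The norms of $R_1$, $R_2$, $R_3$ in $H^{1/2}(\partial\Omega;\widetilde Y^0)$, $H^{1/2}(\partial\Omega;Y^0)$, $H^{1/2}(\partial\Omega)$, respectively, are at most $C[\sigma]$.

The same holds if $u$ is any equilibrium and $\psi\in\ker(\Delta+g'(u))$, provided that we put $Y^j=\widetilde Y^j=\R$, $P=0$, $Q=1$ and $T=-g'(0)$. The last formula holds for every simple eigenvalue and its normalized eigenfunction.
\end{proposition}

\begin{proof}
By \eqref{had}, $|\lambda'|\le C[\sigma]$. Put $U:=-E(\sigma a)$. By \eqref{poisson}, $\varrho U=O([\sigma])$ in $L^2(\Omega;\widetilde Y^j)$ for every $j$. Hardy's inequality gives $\|\Delta^{-1}v\|_{L^2}\le C\|\varrho v\|_{L^2}$ for the inverse of the Dirichlet Laplacian. Hence
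\[
r_0:=\Delta^{-1}(P-QV)U=O([\sigma])\quad\text{in }L^2(\Omega;\widetilde Y^1).
\]
The function $u'=U+r_0+r_1$ solves the first line of \eqref{lin} if $r_1$ vanishes on $\partial\Omega$ and
\[
Lr_1=(P-QV)r_0-\lambda'Qu .
\]
The right side is $O([\sigma])$ in $L^2(\Omega;\widetilde Y^0)$. The operator $L$ is Fredholm from
$\HH_D^2\oplus\zeta_-(H^2\cap H^1_0)\oplus\zeta_+(H^2\cap H_0^1)$ to $L^2(\Omega;\widetilde Y^0)$, because it acts on the limits at $\pm\infty$ by the isomorphisms $\Delta+V_\pm$. Thus, under finitely many linear conditions on $\sigma$, a bounded right inverse gives a solution $r_1=O([\sigma])$ in $L^2(\Omega;\widetilde Y^1)$. It is smooth by parabolic regularity.

Put $r=r_0+r_1$. Since $V-g'(0)=O(\varrho)$ in $\widetilde Y^1$, we have
\[
\Delta r=(P-QV)(U+r)-\lambda'Qu=TU+O([\sigma])\quad\text{in }L^2(\Omega;\widetilde Y^0).
\]
Green's formula gives $\partial_\nu r=E^*\Delta r$. By \eqref{poisson},
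\[
\partial_\nu u'=-\Lambda(\sigma a)-G(\sigma Ta)+O([\sigma])\quad\text{in }H^{1/2}(\partial\Omega;\widetilde Y^0).
\]
On $\partial\Omega$ equation \eqref{unified} reads $\Delta u=-f(0)$, so \eqref{shape} yields the first formula in \eqref{var}.

Next, $\varrho u'=O([\sigma])$ and $Q^*\psi=O(\varrho)$ in $Y^1$. Hence the right side of the second equation in \eqref{lin} is $O([\sigma])$ in $\HH^0$. The argument above, with $L^*:\HH_D^2\to\HH^0$ in place of $L$, gives the second formula, since $\Delta\psi=0$ on $\partial\Omega$.

For the third formula we have $(\Delta+\lambda)\varphi'=-\lambda'\varphi$ and $\int\varphi'\varphi=0$, and we decompose $\varphi'=U+r_0+r_1$ in the same way. The component of $r_1$ along $\varphi$ is $O([\sigma])$ because $\varphi=O(\varrho)$, and the rest of the argument is unchanged. For an equilibrium the proof is the same, with the Fredholm operator $L=L^*=\Delta+g'(u)$.
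\end{proof}

\section{The Morse--Smale property on generic domains}

We can now state the main result.

\begin{theorem}\label{main}
Let $n\ge2$, let $\Omega_0\subset\R^n$ be a smooth bounded domain, and let $\Gamma_0\subset\partial\Omega_0$ be open and nonempty. Let $c>0$, let $f:\R\to\R$ be real analytic, and assume $(N)$ or $(R)$. Then, for all $\theta$ in a residual subset of $\Theta$, equations \eqref{wave} and \eqref{heat} on $\Omega_\theta$ have the following properties:
\begin{enumerate}
\item[(i)] every equilibrium is hyperbolic;
\item[(ii)] every connecting orbit satisfies $\ker L^*=\{0\}$, and hence is transversal.
\end{enumerate}
\end{theorem}

\begin{remark}
No growth or sign condition is imposed on $f$. The condition on $f$ in $(R)$ is necessary: without it, zero is a nonhyperbolic equilibrium on every domain.
\end{remark}

\subsection{Preparation for the proof of Theorem \ref{main}}

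Let $u,\psi,a,b,\beta$ be as in Section 3. For $\gamma\in\R$ define the functions
\begin{equation}\label{moments}
M_j:=\la T^ja,b\ra+\gamma(-\lambda)^j\beta^2\quad\text{on }\partial\Omega,\qquad j\ge0 .
\end{equation}

\begin{lemma}\label{nonzero}
If $u$ is a connecting orbit between hyperbolic equilibria and $\psi\ne0$, then some $M_j$ does not vanish identically on $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that all $M_j$ vanish on $\Gamma$, and fix $x\in\Gamma$. Then $\la\pi(T)a,b\ra=0$ at $x$ for every polynomial $\pi$ with $\pi(-\lambda)=0$. The Fourier multiplier of $T$ is
\[
z(\omega)=-\frac{\omega^2+g'(0)}{1+ic\omega}\qquad\text{or}\qquad z(\omega)=i\omega-g'(0).
\]
In both cases $z(0)=-g'(0)$, so $T+g'(0)$ contains the factor $\partial_t$. Take $\pi(z)=z^j(z+\lambda)(z+g'(0))$. The Plancherel theorem gives
\[
\int_\R z(\omega)^j\rho(\omega)\,d\omega=0\quad(j\ge0),\qquad
\rho(\omega):=(z(\omega)+\lambda)\,\frac{z(\omega)-z(0)}{i\omega}\,\widehat{a_t}(\omega,x)\,\widehat b(-\omega,x).
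\]
The functions $\widehat{a_t}$, $\widehat b$ and $\rho$ are real analytic in $\omega$, by the exponential decay in Proposition \ref{fred}. By Lemma \ref{analytic}, $e^{\delta|\omega|}\rho\in L^1(\R)$ for some $\delta>0$.

Since $z(\omega)=i\kappa\omega+O(1)$, the function $\tau\mapsto\int e^{\tau z(\omega)}\rho(\omega)\,d\omega$ is holomorphic in a strip around the real axis. All its derivatives vanish at $0$, so it is identically zero. Taking its Laplace transforms over both half-lines, we obtain
\begin{equation}\label{cauchy}
\int_\R\frac{\rho(\omega)\,d\omega}{\mu-z(\omega)}=0
\end{equation}
for all complex $\mu$ with $|\operatorname{Re}\mu|>\sup|\operatorname{Re}z|$.

We have $dz/d\omega\to i\kappa$ as $|\omega|\to\infty$. Hence, for large $R$, the part of the curve $z(\R)$ in the half-plane $\operatorname{Im}\mu>R$ is a graph over the imaginary axis, traversed once. It divides the half-plane into two components, and \eqref{cauchy} extends to both of them by analytic continuation. By the Plemelj jump formula, $\rho(\omega)=0$ for large $\omega$. By analyticity, $a_t(\cdot,x)=0$ or $b(\cdot,x)=0$.

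The set of $x\in\Gamma$ with $b(\cdot,x)\neq0$ is open, and it is nonempty by Lemma \ref{ucp}. On this set $\partial_\nu u_t=0$ for all $t$. As $u_t\in\ker L$, Lemma \ref{ucp} gives $u_t=0$. This is a contradiction.
\end{proof}

The next lemma is the heart of the proof. We state it so that it applies to connecting orbits, equilibria and eigenfunctions alike.

Let $I$ be a measure space, which will be $\R$ with one atom added, or a pair of atoms. Write $\la A,B\ra=\int_IAB$. Let $A,A_1,B,B_1$ be functions on $I\times\partial\Omega$. Assume that, as functions on $I$ with values in any $C^\ell(\partial\Omega)$, the first two are bounded and the last two are integrable. Let $A_0$ be a bounded function on $I$. Suppose that, for $\sigma$ in a subspace of finite codimension in $C_c^\infty(\Gamma)$, we are given smooth variations, linear in $\sigma$, of the form
\begin{equation}\label{AB}
\begin{aligned}
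\dot A&=-\Lambda(\sigma A)-G(\sigma A_1)-\sigma(\hm A+A_0)+R_A,\\
\dot B&=-\Lambda(\sigma B)-G(\sigma B_1)-\sigma\hm B+R_B .
\end{aligned}
\end{equation}
Suppose also that, for every differential operator $Z$ on $\partial\Omega$,
\begin{equation}\label{rem}
\|\la R_A,ZB\ra\|_{H^{1/2}}+\|\la ZA,R_B\ra\|_{H^{1/2}}\le C_Z[\sigma].
\end{equation}
Define
\[
M:=\la A,B\ra,\qquad m:=\la A_0,B\ra,\qquad S:=\int_IdA\odot dB,\qquad S^\circ:=S-\frac{\tr S}{n-1}\,\gm,
\]
where $d$ is the differential on $\partial\Omega$ and $\xi\odot\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$. The variations $\dot M$ and $\dot S^\circ$ are defined by the Leibniz rule.

\begin{lemma}\label{rank}
Assume that $\la A_1,B\ra=\la A,B_1\ra=:M_+$. Suppose that $M\equiv0$ on $\Gamma$ and that $(m,M_+)\not\equiv(0,0)$ on $\Gamma$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] the map $\sigma\mapsto\dot M|_\Gamma$ has infinite rank;
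\item[(ii)] $S^\circ\equiv0$ on $\Gamma$, and the map $\sigma\mapsto\dot S^\circ|_\Gamma$ has infinite rank.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We begin with a criterion for infinite rank. Let $K$ be a classical pseudodifferential operator of order $q$ whose principal symbol is nonzero at some $(x_0,\xi)$ with $x_0\in\Gamma$. Let $\mathcal R$ be a linear map on a subspace of finite codimension such that $\|\mathcal R\sigma\|_{H^r}\le C[\sigma]$, where $r+q>-3/2$. We claim that $\sigma\mapsto(K\sigma+\mathcal R\sigma)|_\Gamma$ has infinite rank.

Otherwise this map vanishes on a subspace of some finite codimension $l$. Let $\chi\in C_c^\infty(\Gamma)$ equal $1$ near $x_0$. On the complexification of that subspace,
\[
\|\chi K\sigma\|_{H^r}\le C[\sigma].
\]
Choose nonzero cutoff functions $\chi_1,\dots,\chi_{l+1}$ with disjoint supports in a small coordinate neighborhood of $x_0$. For every $N$, some function
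\[
\sigma_N=e^{iNx\cdot\xi}\sum_jc_j\chi_j,\qquad\sum_j|c_j|^2=1,
\]
lies in the complexified subspace. For large $N$, uniformly in the coefficients, $\|\chi K\sigma_N\|_{H^r}\ge C^{-1}N^{r+q}$ and $[\sigma_N]\le CN^{-3/2}$. This is a contradiction.

\smallskip
\textbf{Step 2.} Regard $A$ and $B$, at each point of $I$, as multiplication operators. Then
\[
[[\Lambda,A],B]=\Lambda AB-A\Lambda B-B\Lambda A+AB\Lambda .
\]
Since $M=0$ on $\Gamma$ and $\sigma$ is supported in $\Gamma$, formulas \eqref{AB} give
\[
\dot M=-m\sigma+K\sigma+\mathcal R\sigma\quad\text{on }\Gamma,\qquad
K:=\int_I\big([[\Lambda,A],B]-BGA_1-AGB_1\big),
\]
where $\|\mathcal R\sigma\|_{H^{1/2}}\le C[\sigma]$. The double commutator has order $-1$ and principal symbol $-(\partial_\xi^2|\xi|)(dA,dB)$. Hence $K$ has order $-1$ and principal symbol
\begin{equation}\label{symbol}
-|\xi|^{-1}\big(\tr S-S(\eta,\eta)+M_+\big),\qquad\eta:=\xi/|\xi|.
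\end{equation}
Here and below $\gm$ identifies vectors with covectors.

If $m\not\equiv0$ on $\Gamma$, then (i) follows from Step 1 with $q=0$ and $r=1/2$. If $m\equiv0$ on $\Gamma$ and \eqref{symbol} is nonzero somewhere over $\Gamma$, then (i) follows with $q=-1$ and $r=1/2$.

\smallskip
\textbf{Step 3.} It remains to consider the case where $m$ and \eqref{symbol} both vanish over $\Gamma$. Then $S(\eta,\eta)$ does not depend on the unit vector $\eta$. So, on $\Gamma$,
\[
S=\vartheta\gm\qquad\text{and}\qquad(n-2)\vartheta=-M_+
\]
for some function $\vartheta$. By assumption $M_+\not\equiv0$. Therefore $n\ge3$, $\vartheta\not\equiv0$, and $S^\circ\equiv0$ on $\Gamma$.

We compute $\dot S=\int_I(d\dot A\odot dB+dA\odot d\dot B)$. Write $d\Lambda(\sigma A)=A\,d\Lambda\sigma+[d\Lambda,A]\sigma$, and likewise for $B$. Then
\begin{align*}
\dot S={}&-(d\Lambda\sigma+\hm\,d\sigma)\odot dM-d\sigma\odot dm\\
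&-\int_I\big([d\Lambda,A]\sigma\odot dB+dA\odot[d\Lambda,B]\sigma\big)+K_0\sigma+\mathcal R\sigma,
\end{align*}
where $K_0$ is a pseudodifferential operator of order $0$. The term $\mathcal R\sigma$ comes from $R_A$ and $R_B$. In local coordinates,
\[
\la\partial_iR_A,\partial_jB\ra=\partial_i\la R_A,\partial_jB\ra-\la R_A,\partial_i\partial_jB\ra ,
\]
and similarly for $R_B$. So \eqref{rem} gives $\|\mathcal R\sigma\|_{H^{-1/2}}\le C[\sigma]$.

The first line in the formula for $\dot S$ vanishes on $\Gamma$. The principal symbol of $d\Lambda$ is $i\xi|\xi|$, so $[d\Lambda,A]$ has order $1$ and principal symbol $|\xi|\big(dA+(\eta\cdot dA)\eta\big)$. Thus, on $\Gamma$, the map $\sigma\mapsto\dot S-\mathcal R\sigma$ has order $1$ and principal symbol
\[
-2|\xi|\big(S+\eta\odot S\eta\big)=-2\vartheta|\xi|\,(\gm+\eta\otimes\eta).
\]
The variation of $\gm$ contributes only terms of order $0$ to $\dot S^\circ$. Hence the corresponding symbol for $\dot S^\circ$ is
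\[
-2\vartheta|\xi|\Big(\eta\otimes\eta-\frac{\gm}{n-1}\Big).
\]
Since $n-1\ge2$, it is nonzero wherever $\vartheta\ne0$. Step 1 with $q=1$ and $r=-1/2$ gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We remove countably many meager sets from $\Theta$. In Steps 1--3 the unknown functions lie in Sobolev spaces of high order and satisfy the Dirichlet condition.

\smallskip
\noindent\textbf{Step 1.} \emph{Eigenvalues.} We recall the argument of \cite{Uh}. Let
\[
\FF(\theta,v,\mu):=\Big(\Delta v+\mu v,\ \int_{\Omega_\theta}v^2-1\Big).
\]
At a zero of $\FF$, the derivative in $(v,\mu)$ is onto if and only if $\mu$ is simple. A functional annihilating the range of $D\FF$ has the form $(\psi,0)$ with $\psi\in\ker(\Delta+\mu)$. By \eqref{shape} and Green's formula it satisfies $\partial_\nu v\,\partial_\nu\psi=0$ on $\Gamma$. Lemma \ref{ucp} gives $\psi=0$. By Proposition \ref{sard}(a), all eigenvalues are simple outside a meager set.

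In particular, each $\lambda_l$ is simple on an open dense subset of $\Theta$. In regime $(R)$ we work from now on in the open dense set where $\lambda_k$ is simple, and we choose $\varphi$ locally as a smooth function of $\theta$.

\smallskip
\noindent\textbf{Step 2.} \emph{The zero equilibrium.} Suppose that $f(0)=0$. The zero equilibrium is nonhyperbolic exactly when, for some $l$,
\[
\FF(\theta):=\lambda+f'(0)-\lambda_l(\Omega_\theta)=0 .
\]
We may assume that $\lambda_l$ is simple. Let $\beta_l$ be the normal derivative of its normalized eigenfunction; it does not vanish identically on $\Gamma$. The derivative of $\FF$ is $\int\sigma(\beta_l^2-\beta^2)$. The zeros of $\FF$ at which $\beta_l^2-\beta^2\not\equiv0$ on $\Gamma$ form a meager set, by Proposition \ref{sard}(a) with $\mathcal X=\{0\}$.

At any other zero we are in regime $(R)$, so $f'(0)\ne0$. Put
\[
A=(\beta_l,\beta),\quad B=(\beta_l,-\beta),\quad A_1=(-\lambda_l\beta_l,-\lambda\beta),\quad B_1=(-\lambda_l\beta_l,\lambda\beta),\quad A_0=0 .
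\]
Conditions \eqref{AB} and \eqref{rem} hold by Proposition \ref{variation}. On $\Gamma$ we have $M\equiv0$ and $M_+=-f'(0)\beta_l^2\not\equiv0$. By Lemma \ref{rank} and Remark \ref{lie}, condition (b) of Proposition \ref{sard} holds with $\CC=M|_\Gamma$ or with $\CC=S^\circ|_\Gamma$. Here and below, these maps take values in spaces of bounded continuous functions or tensors on $\Gamma_0$. So these zeros also form a meager set.

\smallskip
\noindent\textbf{Step 3.} \emph{Nonzero equilibria.} Let $F(\theta,e):=\Delta e+g(e)$, and let $e\ne0$ be a nonhyperbolic equilibrium. If $DF$ is onto at $(\theta,e)$, then Proposition \ref{sard}(a) applies. Otherwise some nonzero $\psi\in\ker(\Delta+g'(e))$ annihilates the range of $DF$. Put $a=\partial_\nu e$, $b=\partial_\nu\psi$ and $\gamma=-\int e\psi$. Green's formula, \eqref{shape} and \eqref{had} give
\[
M:=ab+\gamma\beta^2=0\quad\text{on }\Gamma .
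\]
Consider the map
\[
\FF(\theta,e,\psi,\gamma):=\big(F(\theta,e),\ \Delta\psi+g'(e)\psi\big),
\]
in which $\gamma\in\R$ is an independent unknown. Its derivative in $(e,\psi,\gamma)$ is Fredholm. Proposition \ref{variation} provides elements of $\ker D\FF$, with $\gamma$ held fixed, for which \eqref{AB} and \eqref{rem} hold with
\begin{gather*}
A=(a,\beta),\qquad B=(b,\gamma\beta),\qquad A_0=(f(0),0),\\
A_1=(-g'(0)a,-\lambda\beta),\qquad B_1=(-g'(0)b,-\lambda\gamma\beta).
\end{gather*}
On $\Gamma$ we have $m=f(0)b$ and $M_+=-f'(0)ab$.

If $f(0)\ne0$, then $m\not\equiv0$ by Lemma \ref{ucp}. If $f(0)=0$, then $e$ solves a linear equation with the bounded potential $g(e)/e$, and Lemma \ref{ucp} gives $ab\not\equiv0$ on $\Gamma$. Since $M\equiv0$, we are then in regime $(R)$. Thus $f'(0)\ne0$ and $M_+\not\equiv0$. In either case Lemma \ref{rank} and Proposition \ref{sard}(b) apply as in Step 2. This proves (i).

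\smallskip
\noindent\textbf{Step 4.} \emph{Connecting orbits.} Let $s$ be a large even integer. By the implicit function theorem and the Lindel\"of property, all hyperbolic equilibria lie on countably many smooth local branches $\theta\mapsto e(\theta)\in H^{s+2}$. Fix two such branches $e_\pm(\theta)$. For $w\in\HH_D^{s+2}$ put
\[
u:=\zeta_-e_-(\theta)+\zeta_+e_+(\theta)+w,\qquad F(\theta,w):=\Delta u-Pu+Qg(u)\in\HH^s .
\]
The map $F$ is smooth. By Proposition \ref{fred}, every orbit connecting $e_-(\theta)$ to $e_+(\theta)$ is a zero of $F$, at which $\partial_wF=L$ is Fredholm.

Consider such an orbit with $\ker L^*\ne\{0\}$. If $DF$ is onto there, then Proposition \ref{sard}(a) applies. Otherwise some nonzero $\psi\in\ker L^*$ annihilates the range of $DF$. This range consists of the functions $Lu'+\lambda'Qu$, where $u'=-\sigma a$ on $\partial\Omega$. By Green's formula and \eqref{had},
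\[
\iint\psi\,(Lu'+\lambda'Qu)=\int_{\partial\Omega}\sigma\big(\la a,b\ra+\gamma\beta^2\big),\qquad\gamma:=-\iint\psi\,Qu .
\]
Hence $M_0\equiv0$ on $\Gamma$, in the notation of \eqref{moments}. By Lemma \ref{nonzero} there is $j\ge0$ such that
\begin{equation}\label{first}
M_j\equiv0\quad\text{and}\quad M_{j+1}\not\equiv0\quad\text{on }\Gamma .
\end{equation}
It remains to show that, for each $j$, the set of $\theta$ for which \eqref{first} holds with some $u$, $\psi$ and $\gamma$ is meager.

\smallskip
\noindent\textbf{Step 5.} Fix $j$ and take $s$ so large that $\HH^{s+2}\subset C^2(\overline\Omega;Y^j)$. With $F$ as in Step 4 for this $s$, define
\[
\FF(\theta,w,\psi,\gamma):=\big(F(\theta,w),L^*\psi\big),\qquad(w,\psi,\gamma)\in\HH_D^{s+2}\times\HH_D^{s+2}\times\R .
\]
At the points under consideration, the derivative of $\FF$ in $(w,\psi)$ is triangular with diagonal entries $L$ and $L^*$. So the derivative in $(w,\psi,\gamma)$ is Fredholm. On the space $I$ consisting of $\R$ and one atom, put
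\begin{gather*}
A=\big(T^ja,(-\lambda)^j\beta\big),\qquad B=(b,\gamma\beta),\qquad A_0=\big((-g'(0))^jf(0),0\big),\\
A_1=\big(T^{j+1}a,(-\lambda)^{j+1}\beta\big),\qquad B_1=(T^*b,-\lambda\gamma\beta).
\end{gather*}
Then $M=M_j$ and $\la A_1,B\ra=\la A,B_1\ra=M_{j+1}$. By the choice of $s$, both $M|_\Gamma$ and $S^\circ|_\Gamma$ are smooth functions of $(\theta,w,\psi,\gamma)$.

Let $(u',\psi')$ be the solution from Proposition \ref{variation}. The limits of $u'$ at $\pm\infty$ solve the stationary version of the first line of \eqref{lin}. By hyperbolicity, they are the derivatives of the branches $e_\pm(\theta)$. Therefore $(\sigma,u',\psi')$, with $\gamma$ held fixed, defines an element of $\ker D\FF$.

For these elements \eqref{AB} follows from \eqref{var}, because $T$ commutes with $\Lambda$, with $G$ and with multiplication by functions of $x$, and because $T1=-g'(0)$. The remainder $R_B$ is $(R_2,\gamma R_3)$. The remainder $R_A$ is $(T^jR_1,(-\lambda)^jR_3)$ plus $\lambda'$ times a fixed smooth function, which comes from the dependence of $T^j$ and $(-\lambda)^j$ on $\lambda$. Since $|\lambda'|\le C[\sigma]$ and $\la T^jR_1,Zb\ra=\la R_1,(T^*)^jZb\ra$, estimate \eqref{rem} holds.

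By \eqref{first}, Lemma \ref{rank} and Remark \ref{lie}, condition (b) of Proposition \ref{sard} is satisfied with $\CC=M|_\Gamma$ or with $\CC=S^\circ|_\Gamma$. Hence the corresponding parameters $\theta$ form a meager set. There are countably many indices $j$ and countably many pairs of branches. Together with (i) and Proposition \ref{fred}(iii), this proves (ii). \qed

\section{Applications}

In this section ``for a generic domain'' means ``for $\Omega=\Omega_\theta$ with $\theta$ in a residual subset of $\Theta$'', where $\Omega_0$ and $\Gamma_0$ are arbitrary.

\subsection{The set of bounded orbits at resonance}

Let $f$ be bounded and globally Lipschitz. Consider the following Landesman--Lazer and strong resonance conditions, in which the limits are assumed to exist and be finite:
\[
(LL)\quad\lim_{s\to-\infty}f(s)<0<\lim_{s\to+\infty}f(s),\qquad\qquad(SR)\quad\lim_{|s|\to\infty}sf(s)>0 .
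\]
We use the following case of \cite[Theorems 5.7 and 5.8]{Ko}. Suppose that all eigenvalues of $\Omega$ are simple and that $\lambda=\lambda_k(\Omega)$. If $f$ satisfies $(LL)$ or $(SR)$, put $d:=k$; if $-f$ does, put $d:=k-1$. Then the set $K_\infty$ of \eqref{wave} is compact, and its Conley index is the pointed sphere $\Sigma^d$. Theorem \ref{main} describes the dynamics behind this index.

\begin{theorem}\label{resonance}
Let $f$ be real analytic, bounded and globally Lipschitz. Assume $(R)$, and suppose that $f$ or $-f$ satisfies $(LL)$ or $(SR)$. For a generic domain, equation \eqref{wave} has the following properties.
\begin{enumerate}
\item[(i)] The set $K_\infty$ is the union of the unstable manifolds of finitely many hyperbolic equilibria.
\item[(ii)] The orbits connecting $e_-$ to $e_+$, taken modulo time shifts, form a manifold of dimension $i(e_-)-i(e_+)-1$. There are none unless $i(e_-)>i(e_+)$.
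\item[(iii)] The sets $\mathcal M_j=\{e\mid i(e)=j\}$, ordered by $j$, form a Morse decomposition of $K_\infty$. The associated chain complex is freely generated by $\mathcal M_j$ in degree $j$. Its homology is $\mathbb Z$ in degree $d$ and zero in all other degrees.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Step 1 of its proof, we may assume that the equation has the Morse--Smale property and that all eigenvalues are simple. The equilibria are isolated and form a closed subset of the compact set $K_\infty$, so there are finitely many of them. The energy
\[
\int_\Omega\Big(\tfrac12u_t^2+\tfrac12|\nabla u|^2-\int_0^ug\Big)dx
\]
decreases strictly along nonconstant orbits. Hence every nonconstant orbit in $K_\infty$ connects two distinct equilibria. This gives (i), where the unstable manifolds are understood relative to $K_\infty$, that is, as the sets $W^u(e)\cap K_\infty$.

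By transversality, $W^u(e_-)\cap W^s_{\rm loc}(e_+)$ has dimension $i(e_-)-i(e_+)$. Each connecting orbit crosses an intermediate energy level exactly once, and (ii) follows. By (ii), the sets $\mathcal M_j$ form a Morse decomposition. The Conley index of $\mathcal M_j$ is a wedge of $j$-spheres, one for each equilibrium. As in cellular homology, the exact sequences of attractor--repeller pairs \cite{Ry} then give a chain complex that computes the reduced homology of the index $\Sigma^d$.
\end{proof}

\begin{remark}
In (i) the intersection with $K_\infty$ is needed because the equation is not dissipative, so $W^u(e)$ may also contain orbits that are unbounded in forward time.
\end{remark}

\begin{example}
Theorem \ref{resonance} applies, for all $c>0$ and $k\ge1$, to the model nonlinearities $\pm\arctan u$ and $\pm u/(1+u^2)$ of \cite{Ko}.
\end{example}

\subsection{Structural stability and smooth nonlinearities}

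\begin{example}
For every $\lambda$, the Allen--Cahn equation $u_t=\Delta u+\lambda u-u^3$ has a compact global attractor. By Theorem \ref{main}, it is a Morse--Smale system on a generic domain in every dimension $n\ge2$. By the stability theorem for Morse--Smale systems \cite{HMO}, the flow on its attractor is then structurally stable.
\end{example}

Finally, we show that the persistent nontransversal connections of \cite{Po2} occur only on exceptional domains.

\begin{theorem}
Fix $c>0$, and let $\lambda$ be either fixed or equal to $\lambda_k(\Omega)$. For a generic domain there is a residual set of $f\in C^\infty(\R)$ for which \eqref{wave} and \eqref{heat} have the Morse--Smale property. Here $C^\infty(\R)$ carries the topology of locally uniform convergence of all derivatives.
\end{theorem}

\begin{proof}
The polynomials with rational coefficients and $f(0)\ne0$ form a countable dense subset of $C^\infty(\R)$. For a generic domain, conclusions (i) and (ii) of Theorem \ref{main} hold for all of them at once. Fix such a domain, and let $\mathcal N$ be the set of smooth $f$ for which one of these conclusions fails. It suffices to show that $\mathcal N$ is a countable union of closed sets, since it misses a dense set.

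Proposition \ref{fred} holds for every smooth $f$. Regard $f$, instead of $\theta$, as the parameter in the maps $F$ of Steps 3 and 4. Then $f\in\mathcal N$ if and only if one of countably many such maps has a zero at which its Fredholm derivative in the unknown is not onto. Near each such zero, the Lyapunov--Schmidt reduction turns this into the closed condition \eqref{bad} on $(f,z)$, with $f$ in a closed neighborhood and $z$ in a compact ball. The projection of the resulting set is a closed subset of $\mathcal N$. By the Lindel\"of property, countably many of these projections cover $\mathcal N$.
\end{proof}

\end{document}
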